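\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\ldimM}{\underline{\dim}_{M}}
\newcommand{\udimM}{\overline{\dim}_{M}}
\newcommand{\ldime}{\underline{\dim}_{e}}
\newcommand{\HA}{H^1_{\mathrm{at},0}}
\newcommand{\HB}{H^1_{\mathrm{box},0}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\bx}{\mathrm{box}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Sharp bounds for measures as $H^1(\T^d)$-multipliers]{The sharp lower bound for the $H^1(\T^d)$-multiplier norm of a measure, entropy, and Hausdorff dimension}
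\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ohrysko, Wojciechowski, and Zawalski proved that the norm of convolution by a measure on $H^1(\T^d)$ is at least $C(d,\beta)$ times the mass which the measure places on a set of lower Minkowski dimension below $\beta$. They asked how the best constant behaves and whether Hausdorff dimension can be used instead. We answer both questions. On the circle the best constant is exactly $1-\beta$, for the atomic and for the analytic Hardy space. On $\T^d$ it is exactly $1-\beta/d$ when atoms may live on boxes of side ratio at most two, and it is within a factor two of this value when only cubes are allowed. The lower bounds come from a stronger inequality involving the lower entropy dimension. For Hausdorff dimension the estimate is false: for every gauge function, some compact null set supports a probability measure whose convolution operator is compact and has arbitrarily small norm. We also remove the threshold from the known criterion for non-natural spectrum and localize the estimate to frequency intervals $[N,bN]$ for every $b>1$.
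\end{abstract}

\maketitle

\section{Introduction}
A convolution operator may have more spectrum than its symbol indicates. In the measure algebra this was discovered by Wiener and Pitt \citep{wp}, and on $H^1(\T)$ it was established by Zafran \citep{Zaf2} for certain Bernoulli convolutions. Ohrysko, Wojciechowski, and Zawalski \citep{OWZ} found a geometric cause: mass on a set of small lower Minkowski dimension keeps the $H^1$-multiplier norm large. The aim of this paper is to find the sharp form of their inequality and to decide whether it extends to Hausdorff dimension.

Let $\T^d=\R^d/\Z^d$. For a complex measure $\mu\in M(\T^d)$ write $T_\mu f=\mu*f$, and call $\mu$ Rajchman if $\widehat\mu$ vanishes at infinity. The lower and upper Minkowski dimensions are denoted by $\ldimM$ and $\udimM$. As in \citep{OWZ}, for $0<\beta<d$ we put
\begin{equation*}
 c_\beta(\mu)=\sup\{|\mu|(A):A\subset\T^d\text{ Borel},\ \ldimM A<\beta\}.
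\end{equation*}

Cubes and boxes in $\T^d$ are axis-parallel and have sides at most one. An \emph{atom} is a complex function $a$ supported on a cube $Q$, with $\int a=0$ and $|a|\le|Q|^{-1}$. The space $\HA(\T^d)$ consists of the sums $f=\sum_j\lambda_ja_j$ with atoms $a_j$ and $\sum_j|\lambda_j|<\infty$, and $\|f\|_\at$ is the infimum of $\sum_j|\lambda_j|$. If $Q$ may be any box whose longest side is at most twice its shortest side, we speak of \emph{box atoms} and write $\HB(\T^d)$ and $\|f\|_\bx$. This is the same space with an equivalent norm,
\begin{equation*}
 \|f\|_1\le\|f\|_\bx\le\|f\|_\at\le2^{d-1}\|f\|_\bx,
\end{equation*}
and for $d=1$ the two norms coincide. Finally, $H^1_0(\T)$ is the space of integrable functions with spectrum in $\{1,2,\ldots\}$, with the $L^1$ norm.

The main theorem of \citep{OWZ} states that
\begin{equation}\label{eq:owz}
 \|T_\mu:\HA(\T^d)\to L^1(\T^d)\|\ge C(d,\beta)\,c_\beta(\mu)
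\end{equation}
for some $C(d,\beta)>0$. For real measures a similar bound on $H^1_0(\T)$ is deduced there. Tracking the parameters in that proof gives a constant of order $(d-\beta)^{2d+2}$ as $\beta\uparrow d$, and we know of no later improvement. Problems (4) and (5) of \citep[Section 7]{OWZ} ask whether Hausdorff dimension can be used in \eqref{eq:owz}, and how the best constant behaves.

Our estimate is stated in terms of entropy. Let $\mathcal D_n$ be the partition of $\T^d$ into half-open dyadic cubes of side $2^{-n}$, and let $\log=\log_2$. The lower entropy dimension \citep{Renyi} of a probability measure $\nu$ is
\begin{equation*}
 \ldime\nu=\liminf_{n\to\infty}\frac{H_n(\nu)}n,
 \qquad H_n(\nu)=-\sum_{Q\in\mathcal D_n}\nu(Q)\log\nu(Q).
\end{equation*}
Define the \emph{entropy defect} of $\mu\in M(\T^d)$ by $\Delta(0)=0$ and
\begin{equation*}
 \Delta(\mu)=\Bigl(1-\frac{\ldime\nu}{d}\Bigr)\|\mu\|,
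 \qquad \nu=\frac{|\mu|}{\|\mu\|}.
\end{equation*}

\begin{thm}[Main theorem]\label{thm:main}
Let $d\ge1$. Every complex measure $\mu\in M(\T^d)$ satisfies
\begin{align}
 \|T_\mu:\HB(\T^d)\to L^1(\T^d)\|&\ge\Delta(\mu),\label{eq:main-box}\\
 \|T_\mu:\HA(\T^d)\to L^1(\T^d)\|&\ge\tfrac12\Delta(\mu),\label{eq:main-cube}
\end{align}
and, when $d=1$,
\begin{equation}\label{eq:main-analytic}
 \|T_\mu:H^1_0(\T)\to H^1_0(\T)\|\ge\Delta(\mu).
\end{equation}
Moreover,
\begin{equation}\label{eq:defect}
 \Delta(\mu)\ge\Bigl(1-\frac\beta d\Bigr)c_\beta(\mu),\qquad0<\beta<d.
\end{equation}
\end{thm}

The gain is not only in the constant: there are measures with $\Delta(\mu)>0$ and $c_\beta(\mu)=0$ for all $\beta<d$ (Remark \ref{rem:strict}). The next result shows that the factor $1-\beta/d$ cannot be increased for any equivalent norm on $H^1$ which dominates the $L^1$ norm. This remains so for positive Rajchman measures and for the upper Minkowski dimension.

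\begin{thm}[Sharpness]\label{thm:sharp}
Let $d\ge1$, $0<\beta<d$, and $\eta>0$. There is a Rajchman probability measure $\mu$ on $\T^d$ with $\udimM\operatorname{supp}\mu<\beta$ such that
\begin{equation}\label{eq:sharp}
 \|\mu*f\|_1\le\Bigl(1-\frac\beta d\Bigr)\|f\|_1+\eta\|f\|_\at,
 \qquad f\in\HA(\T^d),
\end{equation}
and such that $T_\mu$ has norm at most $1-\beta/d+\eta$ as an operator on $\HA(\T^d)$ and as an operator on $\HB(\T^d)$.
\end{thm}

For a Hardy space $\mathcal H$, let $C_\beta(\mathcal H)$ be the largest $C$ such that $\|T_\mu:\mathcal H\to L^1\|\ge Cc_\beta(\mu)$ for all complex measures $\mu$.

\begin{cor}[Best constants]\label{cor:best}
For $0<\beta<1$,
\begin{equation*}
 C_\beta(\HA(\T))=C_\beta(H^1_0(\T))=1-\beta.
\end{equation*}
For every $d\ge1$ and $0<\beta<d$ we have $C_\beta(\HB(\T^d))=1-\beta/d$ and
\begin{equation*}
 \max\Bigl\{\frac12\Bigl(1-\frac\beta d\Bigr),\,1-\frac{2\beta}d\Bigr\}
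 \le C_\beta(\HA(\T^d))\le1-\frac\beta d.
\end{equation*}
The same statements hold for the norms $\|T_\mu:\mathcal H\to\mathcal H\|$.
\end{cor}

Thus the best constant in \eqref{eq:owz} decays linearly as $\beta\uparrow d$. For $d\ge2$ and atoms on cubes we determine it only up to a factor two, uniformly in $d$ and $\beta$.

The question about Hausdorff dimension has a negative answer. By a gauge we mean a non-decreasing function $\phi:(0,\infty)\to(0,\infty)$ with $\phi(0+)=0$.

\begin{thm}[Failure for Hausdorff dimension]\label{thm:hausdorff}
Let $d\ge1$ and $\eta>0$, and let $\phi$ be a gauge. There is a Rajchman probability measure $\mu$ on $\T^d$, whose closed support has zero Hausdorff $\phi$-measure, such that $T_\mu$ is compact on $\HA(\T^d)$ and has norm less than $\eta$. In particular, the support may be taken of Hausdorff dimension zero.
\end{thm}

The existence of Rajchman measures on null sets of an arbitrary gauge goes back to Ivashev-Musatov \citep{IM}. What is added here is the control of the $H^1$ operator.

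A multiplier has \emph{natural spectrum} if its spectrum is the closure of the range of its symbol. Compact multipliers have this property. Hence Theorem \ref{thm:hausdorff} also shows that \citep[Corollary 3]{OWZ}, on zero-dimensional Rajchman measures, fails for Hausdorff dimension. In the positive direction, \citep[Corollary 2]{OWZ} gives non-natural spectrum when $\limsup_jc_\beta(\mu^{*j})^{1/j}$ exceeds $\sup_{m\ne0}|\widehat\mu(m)|$. By \eqref{eq:defect} and the next corollary, it is enough that this upper limit be positive.

\begin{cor}[Entropy survival criterion]\label{cor:survival}
Let $\mu$ be a complex Rajchman measure on $\T^d$ with
\begin{equation*}
 \limsup_{j\to\infty}\Delta(\mu^{*j})^{1/j}>0.
\end{equation*}
Then $T_\mu$ has non-natural spectrum on $\HA(\T^d)$ and, if $d=1$, on $H^1_0(\T)$.
\end{cor}

On the circle we also localize the estimate to frequency intervals $[N,bN]$ for every fixed $b>1$ (Corollary \ref{cor:local}). The intervals in \citep{OWZ} are $[N,bN^\tau]$ with $\tau>1$, and the linear endpoint is the first part of Problem (6) there.

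The proof of \eqref{eq:main-box} rests on the binary entropy inequality of Hellman and Raviv \citep{HR}. That inequality is already used, with a telescoping sum, in \citep[Section 6.1]{OWZ} to estimate Haar martingale differences of a positive measure on $[0,1)$, although it is not applied to multipliers there. We run the telescoping argument for the entropy of convolutions, one coordinate at a time, and remove positivity by a commutator estimate. For \eqref{eq:main-analytic} the binary inequality is replaced by the Schwarz--Pick inequality for the Herglotz transform; see \citep{AAN} for the relation between hyperbolic derivatives and the regularity of measures. The extremal measures use sparse random digit sets, as in constructions of Salem sets such as \citep{LP}. The proof of \eqref{eq:sharp} uses the logarithmic cut-off of Jones and Journ\'e \citep{JJ}.

Sections \ref{sec:entropy} and \ref{sec:main} contain the lower bounds. The examples are constructed in Sections \ref{sec:extremal} and \ref{sec:hausdorff}, and Section \ref{sec:spectral} treats the spectral consequences.

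\section{Entropy estimates on \texorpdfstring{$\T^d$}{the torus}}\label{sec:entropy}
From now on $C$ denotes constants depending only on $d$, and $\tau_vf=f(\cdot-v)$. For a bounded probability density $g$ put $\Ent(g)=\int g\log g$. We use the kernels
\begin{equation*}
 U_n=2^{nd}\chi_{[0,2^{-n})^d}\quad\text{on }\T^d,
 \qquad
 P_r(x)=\frac{1-r^2}{|1-re^{2\pi ix}|^2}\quad\text{on }\T.
\end{equation*}

\begin{lem}[Entropy of a smoothed measure]\label{lem:smoothed}
Let $\nu$ be a probability measure on $\T^d$ and let $n\ge1$. Then
\begin{equation}\label{eq:smoothed-U}
 \Ent(U_n*\nu)\ge d(n-1)-H_n(\nu).
\end{equation}
If $d=1$ and $r=1-2^{-n}$, then
\begin{equation}\label{eq:smoothed-P}
 \Ent(P_r*\nu)\ge n-7-H_n(\nu).
\end{equation}
\end{lem}

\begin{proof}
Let $k$ be either kernel. For $Q\in\mathcal D_n$ of positive mass put $\nu_Q=\nu|_Q/\nu(Q)$ and $g_Q=k*\nu_Q$. Then $k*\nu=\sum_Q\nu(Q)g_Q$, and the sum dominates each of its terms. Therefore
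\begin{equation*}
 \Ent(k*\nu)\ge\sum_Q\nu(Q)\int g_Q\log\bigl(\nu(Q)g_Q\bigr)
 =\sum_Q\nu(Q)\Ent(g_Q)-H_n(\nu).
\end{equation*}
If $k=U_n$, then $g_Q$ lives on a set of measure at most $2^{-d(n-1)}$, and Jensen's inequality gives $\Ent(g_Q)\ge d(n-1)$.

Let $k=P_r$ and fix $x_Q\in Q$. Relative entropy is non-negative, and $z\mapsto\log|1-rze^{-2\pi ix_Q}|$ is harmonic near the closed unit disc. Hence
\begin{equation*}
 \Ent(g_Q)\ge\int g_Q(x)\log P_r(x-x_Q)\,dx
 =\int\log\frac{1-r^2}{|1-r^2e^{2\pi i(t-x_Q)}|^2}\,d\nu_Q(t).
\end{equation*}
For $t\in Q$ the numerator is at least $2^{-n}$ and the denominator is at most $(2+2\pi)^22^{-2n}\le2^{7-2n}$. Thus $\Ent(g_Q)\ge n-7$.
\end{proof}

\begin{lem}[Entropy lost in one averaging]\label{lem:averaging}
For every bounded probability density $g$ and every $v\in\T^d$,
\begin{equation*}
 \Ent(g)-\Ent\Bigl(\frac{g+\tau_vg}2\Bigr)\le\frac12\|g-\tau_vg\|_1.
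\end{equation*}
\end{lem}

\begin{proof}
The function $\mathsf h(q)=-q\log q-(1-q)\log(1-q)$ is concave, vanishes at $0$ and $1$, and equals $1$ at $1/2$. This gives the Hellman--Raviv inequality $1-\mathsf h(q)\le|2q-1|$. For $s,t\ge0$, not both zero, it follows that
\begin{equation*}
 \frac{s\log s+t\log t}2-\frac{s+t}2\log\frac{s+t}2
 =\frac{s+t}2\Bigl(1-\mathsf h\Bigl(\frac s{s+t}\Bigr)\Bigr)\le\frac{|s-t|}2.
\end{equation*}
Take $s=g(x)$ and $t=\tau_vg(x)$, integrate, and use $\Ent(\tau_vg)=\Ent(g)$.
\end{proof}

The next lemma passes from positive to complex measures with no loss in the constant.

\begin{lem}[Removing a bounded density]\label{lem:phase}
Suppose that $\|k_j\|_1\le1$ and that $\int_{\T^d\setminus V}|k_j|\to0$ for every neighbourhood $V$ of $0$. If $\mu\in M(\T^d)$ and $\varphi$ is a Borel function with $|\varphi|\le1$, then
\begin{equation*}
 \|k_j*(\varphi\mu)\|_1\le\|k_j*\mu\|_1+o(1),\qquad j\to\infty.
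\end{equation*}
\end{lem}

\begin{proof}
Given $\delta>0$, choose a continuous $g$ with $|g|\le1$ and $\int|g-\varphi|\,d|\mu|<\delta$. By Fubini's theorem,
\begin{equation*}
 \|k_j*(g\mu)-g\cdot(k_j*\mu)\|_1
 \le\|\mu\|\int|k_j(v)|\,\|g-\tau_vg\|_\infty\,dv\longrightarrow0.
\end{equation*}
Hence $\|k_j*(\varphi\mu)\|_1\le\|k_j*\mu\|_1+\delta+o(1)$.
\end{proof}

\section{The sharp Hardy estimate}\label{sec:main}
Let $e_1,\ldots,e_d$ be the coordinate vectors. Our test functions are
\begin{equation*}
 h_{n,i}=\tfrac12\bigl(U_n-\tau_{2^{-n}e_i}U_n\bigr),
 \qquad
 \Psi_r(x)=\frac{(1-r^2)e^{2\pi ix}}{(1-re^{2\pi ix})^2},
\end{equation*}
where $n\ge1$, $1\le i\le d$, and $0<r<1$. Each $h_{n,i}$ is a box atom. The function $\Psi_r$ belongs to $H^1_0(\T)$ and $|\Psi_r|=P_r$, so $\|\Psi_r\|_1=1$.

\begin{prop}[Small-scale form]\label{prop:scale}
For every $\mu\in M(\T^d)$,
\begin{equation}\label{eq:scale-h}
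 \limsup_{N\to\infty}\frac1{dN}\sum_{n=1}^N\sum_{i=1}^d\|h_{n,i}*\mu\|_1\ge\Delta(\mu).
\end{equation}
If $d=1$, then also
\begin{equation}\label{eq:scale-psi}
 \limsup_{r\uparrow1}\|\Psi_r*\mu\|_1\ge\Delta(\mu).
\end{equation}
\end{prop}

\begin{proof}
We have $|\mu|=\varphi\mu$ with $|\varphi|=1$. By Lemma \ref{lem:phase} and homogeneity, we may therefore assume that $\mu=\nu$ is a probability measure.

Fix $n\ge1$ and put
\begin{equation*}
 g_0=U_n*\nu,\qquad g_i=\tfrac12\bigl(g_{i-1}+\tau_{2^{-n}e_i}g_{i-1}\bigr),\quad1\le i\le d.
\end{equation*}
Then $g_d=U_{n-1}*\nu$. The function $\frac12(g_{i-1}-\tau_{2^{-n}e_i}g_{i-1})$ is an average of translates of $h_{n,i}*\nu$. Applying Lemma \ref{lem:averaging} $d$ times, we get
\begin{equation*}
 \Ent(U_n*\nu)-\Ent(U_{n-1}*\nu)\le\sum_{i=1}^d\|h_{n,i}*\nu\|_1.
\end{equation*}
Since $U_0*\nu=1$, summation and \eqref{eq:smoothed-U} give
\begin{equation*}
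 \sum_{n=1}^N\sum_{i=1}^d\|h_{n,i}*\nu\|_1\ge d(N-1)-H_N(\nu).
\end{equation*}
This proves \eqref{eq:scale-h}.

Now let $d=1$, and put
\begin{equation*}
 F(z)=\int\frac{1+ze^{-2\pi it}}{1-ze^{-2\pi it}}\,d\nu(t),\qquad u=\operatorname{Re}F>0.
\end{equation*}
At $z=re^{2\pi ix}$ we have $u(z)=P_r*\nu(x)$ and
\begin{equation*}
 |F'(z)|=\frac{2\,|\Psi_r*\nu(x)|}{1-r^2}\le\frac{2u(z)}{1-r^2}.
\end{equation*}
Hence the Laplacian of $u\ln u$ satisfies
\begin{equation*}
 \nabla^2(u\ln u)=\frac{|F'|^2}u\le\frac{4\,|\Psi_r*\nu(x)|}{(1-r^2)^2},
 \quad\text{while}\quad
 \nabla^2\ln\frac1{1-r^2}=\frac4{(1-r^2)^2}.
\end{equation*}
Let $\Lambda>\limsup_{r\uparrow1}\|\Psi_r*\nu\|_1$ and
\begin{equation*}
 \Phi(r)=\int_\T(u\ln u)(re^{2\pi ix})\,dx-\Lambda\ln\frac1{1-r^2}.
\end{equation*}
Averaging over circles shows that $(r\Phi'(r))'\le0$ for $r$ close to $1$. So $\Phi'$, and hence $\Phi$, is bounded above near $1$. For $r=1-2^{-n}$ this gives $\Ent(P_r*\nu)\le\Lambda n+O(1)$. Comparison with \eqref{eq:smoothed-P} yields $\Lambda\ge1-\ldime\nu$, and \eqref{eq:scale-psi} follows.
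\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:scale} gives \eqref{eq:main-box} and \eqref{eq:main-analytic}. Cut the box supporting $h_{n,i}$, perpendicularly to $e_i$, into four consecutive congruent slabs $S_1,\ldots,S_4$. The functions $a_l=2^{nd}(\chi_{S_l}-\chi_{S_{l+1}})$, $l=1,2,3$, are atoms on cubes, and
\begin{equation}\label{eq:slabs}
 2h_{n,i}=a_1+2a_2+a_3,\qquad\|2h_{n,i}-a_2\|_1=1.
\end{equation}
Thus $\|h_{n,i}\|_\at\le2$, and \eqref{eq:main-cube} follows from \eqref{eq:scale-h}.

To prove \eqref{eq:defect}, let $\nu=|\mu|/\|\mu\|$ and let $A$ be a Borel set with $\ldimM A<\beta$. A cube of side at most $2^{-n}$ meets at most $2^d$ members of $\mathcal D_n$. Hence, for infinitely many $n$, the set $A$ meets at most $2^{\beta n}$ members of $\mathcal D_n$. Let $t\ge\nu(A)$ be their total $\nu$-mass. Conditioning on their union gives
\begin{equation*}
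 H_n(\nu)\le1+t\beta n+(1-t)dn\le1+dn-(d-\beta)\nu(A)n.
\end{equation*}
Therefore $\Delta(\mu)\ge(1-\beta/d)|\mu|(A)$.
\end{proof}

\section{Extremal measures}\label{sec:extremal}
We use the following classical facts. Translations act isometrically and continuously in both atomic norms, so $\|T_\mu\|\le\|\mu\|$ in both. If $1<q<\infty$ and $g$ has mean zero and is supported in the image in $\T^d$ of a cube of side $\rho>0$, then
\begin{equation}\label{eq:q-atoms}
 \|g\|_\at\le C_{d,q}\,\rho^{d(1-1/q)}\|g\|_q.
\end{equation}
Also, $\|f\|_\at\le C\|f\|_1$ for $f\in H^1_0(\T)$. For these facts see \citep{CW}. Finally, let $M$ be the Hardy--Littlewood maximal operator over cubes in $\R^d$. The Coifman--Rochberg theorem \citep{CR} says that $\|\ln Mg\|_{\mathrm{BMO}}\le C$ whenever $0<Mg<\infty$ almost everywhere.

\subsection{Measures with independent blocks of digits}\label{sec:blocks}
Fix $k_0\ge2$ and positive integers $n_{k_0}<n_{k_0+1}<\cdots$. Sums over $k$ start at $k_0$. Let $\lambda_k$ be the uniform probability measure on
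\begin{equation*}
 Z_k=2^{-n_{k+1}}\Z^d\cap[0,2^{-n_k})^d,
\end{equation*}
so that $U_{n_k}=\lambda_k*U_{n_{k+1}}$. Let $\sigma_k$ be another probability measure on $Z_k$, and let $0<\varepsilon_k<1$.

Take independent pairs $(\xi_k,X_k)$ of random variables as follows. With probability $\varepsilon_k$ we have $\xi_k=1$, and then $X_k$ has law $\sigma_k$. Otherwise $\xi_k=0$, and then $X_k$ has law $\lambda_k$. Let $Y$ be independent of these pairs and uniform on $2^{-n_{k_0}}\Z^d\cap[0,1)^d$. Denote by $\omega$ the law on $\T^d$ of
\begin{equation*}
 X=Y+\sum_kX_k,
\end{equation*}
and by $\pi_k$ the law of $Y+\sum_{j<k}X_j$. The tail $\sum_{j\ge k}X_j$ lies in $[0,2^{-n_k}]^d$. Put
\begin{equation*}
 w_k=(\sigma_k-\lambda_k)*U_{n_{k+1}}=\sigma_k*U_{n_{k+1}}-U_{n_k}.
\end{equation*}
This function has mean zero and vanishes outside $[0,2^{-n_k})^d$. We have $\pi_{k_0}*U_{n_{k_0}}=1$ and
\begin{equation*}
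 \pi_{k+1}*U_{n_{k+1}}-\pi_k*U_{n_k}=\varepsilon_k\,\pi_k*w_k.
\end{equation*}
By continuity of translations, $\pi_k*U_{n_k}*f\to\omega*f$ in norm for $f\in\HA(\T^d)$. Hence
\begin{equation}\label{eq:expansion}
 \omega*f=\sum_k\varepsilon_k\,\pi_k*w_k*f,\qquad f\in\HA(\T^d).
\end{equation}
We shall repeatedly use the elementary bound
\begin{equation}\label{eq:shift}
 \|\tau_vU_n-U_n\|_1\le2d\,2^n|v|_\infty.
\end{equation}

\begin{lem}[Action on an atom]\label{lem:atom}
Let $a$ be a box atom whose box has longest side $r$. Then $\|a\|_2\le Cr^{-d/2}$, and
\begin{align}
 \|U_n*a\|_\at&\le C(2^nr)^{1/2}\qquad\text{if }r\le2^{-n},\label{eq:small-atom}\\
 \|w_k*a\|_\at&\le C(r+2^{-n_k})^{d/2}\|w_k*a\|_2.\label{eq:large-atom}
\end{align}
\end{lem}

\begin{proof}
The first bound is immediate, and \eqref{eq:large-atom} is a case of \eqref{eq:q-atoms}. If $t_0$ is a point of the box, then
\begin{equation*}
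 U_n*a=\int a(t)(\tau_tU_n-\tau_{t_0}U_n)\,dt.
\end{equation*}
The difference under the integral is bounded by $2^{nd}$, so \eqref{eq:shift} gives $\|U_n*a\|_2\le C2^{nd/2}(2^nr)^{1/2}$. Since $U_n*a$ is supported in a cube of side $2^{1-n}$, estimate \eqref{eq:small-atom} follows from \eqref{eq:q-atoms}.
\end{proof}

\begin{lem}[Sparse digit sets]\label{lem:digits}
For $0<\theta<1$ one can choose $\sigma_k$ supported on at most $Cn_{k+1}\theta^{-2}$ points and such that $\|\widehat w_k\|_\infty\le\theta$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be the empirical measure of $N$ independent points with law $\lambda_k$. Fix $m\in\Z^d$. By Hoeffding's inequality for the real and imaginary parts, $|\widehat\sigma_k(m)-\widehat\lambda_k(m)|>\theta$ has probability at most $4e^{-N\theta^2/4}$. Both transforms are $2^{n_{k+1}}\Z^d$-periodic, so only $2^{dn_{k+1}}$ frequencies have to be considered. The union bound is less than one for some $N\le Cn_{k+1}\theta^{-2}$.
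\end{proof}

\subsection{A splitting lemma}
The high peaks of an $H^1$ function can be cut off in such a way that they have small local averages. The cut-off function below is that of \citep{JJ}.

\begin{lem}[Splitting off the peaks]\label{lem:split}
Let $p\ge1$ be an integer, let $0<\delta\le1/2$, and put $L=e^{(d+2)/\delta}$. Every $F\in\HA(\T^d)$ can be written as $F=G+S$, where $|F|=|G|+|S|$,
\begin{equation*}
 |G|\le\frac L{|I|}\int_I|F|\quad\text{a.e. on each }I\in\mathcal D_p,
 \qquad\|U_p*S\|_1\le C\delta\|F\|_\at.
\end{equation*}
\end{lem}

\begin{proof}
Regard all functions as periodic functions on $\R^d$, and put $s=2^{-p}$. Let $E$ be the set where $|F|$ exceeds $L$ times its average over the dyadic cube of side $s$ containing the point. Then $|E\cap I|\le|I|/L$ for every such cube $I$. If $E$ is null, take $S=0$. Otherwise put
\begin{equation*}
 \psi=\max\{0,1+\delta\ln M\chi_E\},\qquad S=\psi F,\qquad G=(1-\psi)F.
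\end{equation*}
We have $0\le\psi\le1$, and $\psi=1$ almost everywhere on $E$. This gives the first two assertions. By the Coifman--Rochberg theorem, $\|\psi\|_{\mathrm{BMO}}\le C\delta$.

The density of $E$ in any cube of side at least $s$ is at most $3^d/L\le e^{-1/\delta}$. Consequently, if $x\in I$ and $\psi(x)>0$, then $M\chi_{E\cap3I}(x)>e^{-1/\delta}$. The weak type $(1,1)$ inequality gives
\begin{equation}\label{eq:psi-small}
 \int_I\psi\le Ce^{1/\delta}L^{-1}|I|\le C\delta^{d+1}|I|.
\end{equation}

It remains to show that $\|U_p*(\psi a)\|_1\le C\delta$ for every atom $a$. Let $Q$ be its cube and let $\psi_Q$ be the mean of $\psi$ on $Q$. If the side of $Q$ is at least $\delta s$, then the cubes $I$ meeting $Q$ have total volume at most $(3/\delta)^d|Q|$. So \eqref{eq:psi-small} gives $\|\psi a\|_1\le\psi_Q\le C\delta$. If the side is less than $\delta s$, then the BMO bound, \eqref{eq:shift}, and $\int a=0$ give
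\begin{equation*}
 \|U_p*(\psi a)\|_1\le\|(\psi-\psi_Q)a\|_1+\|U_p*a\|_1\le C\delta+2d\delta.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of sharpness}
We now fix the parameters
\begin{equation*}
 n_k=k^4,\qquad p_k=n_k+k,\qquad L_k=e^{(d+2)k^2},\qquad\theta_k=2^{-(d+1)k}L_k^{-1},
\end{equation*}
and take $\sigma_k$ from Lemma \ref{lem:digits} with $\theta=\theta_k$. Then
\begin{equation}\label{eq:digits}
 \|\widehat w_k\|_\infty\le\theta_k,\qquad\#\operatorname{supp}\sigma_k\le2^{Ck^2}.
\end{equation}
The key point is that all the blocks together cost barely more than one probability measure.

\begin{prop}[Summation over the blocks]\label{prop:sum}
Let $\|\cdot\|$ be either $\|\cdot\|_\at$ or $\|\cdot\|_\bx$. For every $f\in\HA(\T^d)$,
\begin{align}
 \sum_k\|w_k*f\|&\le\Bigl(1+\frac C{k_0}\Bigr)\|f\|,\label{eq:sum-atomic}\\
 \sum_k\|w_k*f\|_1&\le\|f\|_1+\frac C{k_0}\|f\|_\at.\label{eq:sum-L1}
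\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:sum-atomic} it suffices to bound the sum by $1+C/k_0$ when $f=a$ is an atom of the relevant kind. Let $r$ be the longest side of its box. If $r\ge2^{-p_k}$, then \eqref{eq:large-atom}, \eqref{eq:digits}, and Plancherel's theorem give
\begin{equation*}
 \|w_k*a\|\le C(1+2^k)^{d/2}\theta_k\le C2^{-k}.
\end{equation*}
If $r<2^{-p_k}$, then \eqref{eq:small-atom} gives
\begin{equation*}
 \|w_k*a\|\le\|U_{n_{k+1}}*a\|+\|U_{n_k}*a\|\le\|U_{n_{k+1}}*a\|+C2^{-k/2}.
\end{equation*}
The term $\|U_{n_{k+1}}*a\|$ is always at most $1$, and it is at most $C2^{-k/2}$ when $r<2^{-p_{k+1}}$. At most one $k$ satisfies $2^{-p_{k+1}}\le r<2^{-p_k}$. Summation proves \eqref{eq:sum-atomic}.

For \eqref{eq:sum-L1}, assume that $\|f\|_\at=1$ and put $b_k=\|U_{p_k}*f\|_1\le\|f\|_1$. It is enough to prove that
\begin{equation}\label{eq:telescope}
 \|w_k*f\|_1\le b_{k+1}-b_k+Ck^{-2}.
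\end{equation}
Let $F=U_{p_{k+1}}*f$, so that $\|F\|_1=b_{k+1}$ and $\|F\|_\at\le1$. By \eqref{eq:shift}, $\|U_n-U_n*U_p\|_1\le2d\,2^{n-p}$ for $n\le p$. Hence
\begin{equation}\label{eq:f-F}
 \|w_k*(f-F)\|_1+\|U_{p_k}*(f-F)\|_1\le C2^{-k}.
\end{equation}
Split $F=G+S$ by Lemma \ref{lem:split}, with $p=p_k$ and $\delta=k^{-2}$.

On each $J\in\mathcal D_{n_k}$ we have $|G|\le2^{dk}L_k|J|^{-1}\int_J|F|$. The function $w_k*(G\chi_J)$ lives on a set of measure at most $2^d|J|$. By the Cauchy--Schwarz inequality and \eqref{eq:digits},
\begin{equation}\label{eq:G}
 \|w_k*G\|_1\le\sum_J(2^d|J|)^{1/2}\theta_k\|G\chi_J\|_2
 \le C\theta_k2^{dk}L_k\|F\|_1\le C2^{-k}.
\end{equation}
Next, $U_{n_k}$ is an average of translates of $U_{p_k}$, so
\begin{equation}\label{eq:S}
 \|w_k*S\|_1\le\|S\|_1+\|U_{p_k}*S\|_1\le\|S\|_1+Ck^{-2}.
\end{equation}
Finally, $\|S\|_1=b_{k+1}-\|G\|_1$, and by \eqref{eq:f-F},
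\begin{equation*}
 \|G\|_1\ge\|U_{p_k}*G\|_1\ge\|U_{p_k}*F\|_1-\|U_{p_k}*S\|_1\ge b_k-Ck^{-2}.
\end{equation*}
Together with \eqref{eq:f-F}, \eqref{eq:G}, and \eqref{eq:S}, this proves \eqref{eq:telescope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $1-\beta/d<\varepsilon'<\varepsilon<1$ with $\varepsilon<1-\beta/d+\eta/3$, and let $\varepsilon_k=\varepsilon$ for all $k$. Take $k_0$ so large that $C/k_0<\eta/3$ in Proposition \ref{prop:sum}. By \eqref{eq:expansion}, the measure $\omega$ satisfies all the norm estimates of the theorem with $2\eta/3$ in place of $\eta$. For $m\ne0$,
\begin{equation*}
 \widehat\omega(m)=\varepsilon\sum_k\widehat\pi_k(m)\widehat w_k(m).
\end{equation*}
Each term tends to zero at infinity, and the series converges uniformly by \eqref{eq:digits}. So $\omega$ is Rajchman.

It remains to pass to a thin compact set. Put $\ell_j=n_{j+1}-n_j$. Since $\sum_j(\ell_j/n_{j+1})^2<\infty$, Kolmogorov's strong law gives $n_k^{-1}\sum_{j<k}\ell_j\xi_j\to\varepsilon$ almost surely. Choose $k_1$ so that the closed set
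\begin{equation*}
 \Omega=\Bigl\{(s_j)_{j\ge k_0}:\ s_j\in\{0,1\},\ \sum_{j<k}\ell_js_j\ge\varepsilon'n_k\text{ for all }k\ge k_1\Bigr\}
\end{equation*}
contains $(\xi_j)$ with probability greater than $\max\{0,1-\eta/6\}$. Let $K$ be the set of sums $y+\sum_jx_j$ such that $y$ is a possible value of $Y$, each $x_j$ lies in $Z_j$, and, for some $s\in\Omega$, we have $x_j\in\operatorname{supp}\sigma_j$ whenever $s_j=1$. Then $K$ is a continuous image of a compact set, and $\omega(K)>\max\{0,1-\eta/6\}$.

Let $k\ge k_1$. There are at most $2^k$ choices of $(s_j)_{j<k}$. By \eqref{eq:digits}, the corresponding partial sums $y+\sum_{j<k}x_j$ take at most
\begin{equation*}
 2^k\cdot2^{d(1-\varepsilon')n_k}\cdot2^{Ck^3}
\end{equation*}
values. Thus $K$ is covered by this number of closed cubes of side $2^{-n_k}$. Since $k^3=o(n_k)$ and $n_{k+1}/n_k\to1$, we obtain $\udimM K\le d(1-\varepsilon')<\beta$.

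Put $\mu=\omega|_K/\omega(K)$. Then $\|\mu-\omega\|=2(1-\omega(K))<\eta/3$, so $\mu$ satisfies the required estimates. It is Rajchman because its density can be approximated in $L^1(\omega)$ by trigonometric polynomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:best}]
The measure of Theorem \ref{thm:sharp} has $c_\beta(\mu)=1$. Letting $\eta\to0$ gives all the upper bounds; on $H^1_0(\T)$ use \eqref{eq:sharp} and $\|f\|_\at\le C\|f\|_1$. Theorem \ref{thm:main} gives all the lower bounds except $1-2\beta/d$.

For the latter, let $\mu\in M(\T^d)$, let $A$ be Borel with $\ldimM A<\beta$, and put $\mu_A=\mu|_A$. Write $a_{n,i}$ for the atom $a_2$ in \eqref{eq:slabs}. Then
\begin{equation*}
 \|a_{n,i}*\mu_A\|_1\ge2\|h_{n,i}*\mu_A\|_1-|\mu|(A).
\end{equation*}
Apply \eqref{eq:scale-h} and \eqref{eq:defect} to $\mu_A$, and then Lemma \ref{lem:phase} with $\varphi=\chi_A$. This gives
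\begin{equation*}
 \limsup_{n\to\infty}\max_i\|a_{n,i}*\mu\|_1\ge(1-2\beta/d)|\mu|(A).\qedhere
\end{equation*}
\end{proof}

\section{Hausdorff dimension}\label{sec:hausdorff}
A measure has small Hausdorff dimension as soon as almost every point sees strong concentration at infinitely many scales. These scales may depend on the point, so that at any given scale only a small part of the mass is concentrated. We realize this with the construction of Section \ref{sec:blocks}, now with $\sigma_k=\delta_0$. Thus $w_k=U_{n_{k+1}}-U_{n_k}$.

\begin{lem}[Square summation over the blocks]\label{lem:square}
If $\sigma_k=\delta_0$ for all $k$, then every atom $a$ satisfies
\begin{equation*}
 \sum_k\|w_k*a\|_\at^2\le C,
\end{equation*}
with $C$ independent of the sequence $(n_k)$.
\end{lem}

\begin{proof}
Let $r$ be the side of the cube of $a$. If $r<2^{-n_{k+1}}$, then $\|w_k*a\|_\at^2\le C2^{n_{k+1}}r$ by \eqref{eq:small-atom}, and these terms have bounded sum. At most one $k$ satisfies $2^{-n_{k+1}}\le r<2^{-n_k}$, and its term is at most $4$. By \eqref{eq:large-atom}, each remaining term is at most $Cr^d\|w_k*a\|_2^2$.

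For $m\ne0$ we have $|\widehat U_n(m)|\le2^n/|m|_\infty$ and $|1-\widehat U_n(m)|\le C2^{-n}|m|_\infty$. Therefore
\begin{equation*}
 \sum_k|\widehat w_k(m)|\le\sum_{n\ge0}|\widehat U_{n+1}(m)-\widehat U_n(m)|\le C.
\end{equation*}
By Plancherel's theorem the remaining terms add up to at most $Cr^d\|a\|_2^2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
Take $\sigma_k=\delta_0$ and $\varepsilon_k=1/k$, and let $(n_k)$ grow so fast that
\begin{equation*}
 2^{dn_k}\phi\bigl(\sqrt d\,2^{-n_{k+1}}\bigr)\le2^{-k}.
\end{equation*}
If $\xi_k=1$, then $X$ belongs to the set $E_k=2^{-n_k}\Z^d+[0,2^{-n_{k+1}}]^d$, which consists of $2^{dn_k}$ cubes in $\T^d$. Since $\sum_k\varepsilon_k=\infty$, the Borel--Cantelli lemma shows that $\omega$ is carried by $E=\limsup_kE_k$. By the choice of $(n_k)$, the set $E$ has zero Hausdorff $\phi$-measure.

By Lemma \ref{lem:square} and the Cauchy--Schwarz inequality, the operator
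\begin{equation*}
 R_Nf=\sum_{k\ge N}\varepsilon_k\,\pi_k*w_k*f
\end{equation*}
has norm at most $CN^{-1/2}$ on $\HA(\T^d)$. As $T_\omega=R_{k_0}$, we may choose $k_0$ so that $\|T_\omega\|<\eta/2$. The difference $T_\omega-R_N$ is convolution with an integrable function, and hence is a norm limit of operators of finite rank. So $T_\omega$ is compact.

We claim that $T_{\varphi\omega}$ is compact for every $\varphi\in L^1(\omega)$. By approximation it suffices to treat a character $\varphi$, in which case $T_{\varphi\omega}f=\varphi\,T_\omega(\overline\varphi f)$. The operator $T_\omega$ is also compact on $\HA(\T^d)\oplus\mathbb C$, so we need only check that multiplication by a character is bounded on this space. If $a$ is an atom on a cube of side $r$ containing $x_0$, then
\begin{equation*}
 \varphi a=\varphi(x_0)a+(\varphi-\varphi(x_0))a.
\end{equation*}
For $q=1+1/d$ the last term has $L^q$ norm at most $C_\varphi r^{1-d+d/q}\le C_\varphi$. Subtracting its mean and applying \eqref{eq:q-atoms} with $\rho=1$ proves the claim.

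Choose a compact $K\subset E$ with $\omega(K)>\max\{0,1-\eta/4\}$, and put $\mu=\omega|_K/\omega(K)$. Then $T_\mu$ is compact and $\|T_\mu\|\le\|T_\omega\|+\|\mu-\omega\|<\eta$. The non-trivial characters are linearly independent eigenvectors of this compact operator, so $\widehat\mu(m)\to0$. For the last assertion of the theorem take $\phi(t)=1/\log(1/t)$ near zero.
\end{proof}

\begin{rem}[Entropy detects more than thin sets]\label{rem:strict}
Take $\sigma_k=\delta_0$, $\varepsilon_k=1/2$, and $n_k=k!$. Conditioning on $\xi_k$ gives $H_{n_{k+1}}(\omega)\le1+dn_k+\frac12dn_{k+1}$, so $\Delta(\omega)\ge1/2$.

On the other hand, $c_\beta(\omega)=0$ for all $\beta<d$. Indeed, suppose that a Borel set $A$ meets at most $2^{\beta n}$ members of $\mathcal D_n$ for infinitely many $n$. For such an $n$ define $k$ by $n_k<n\le n_{k+1}$, and let $B_k$ be the event $\xi_{k-1}=\xi_k=0$, which has probability $1/4$. Given $B_k$, each member of $\mathcal D_n$ contains $X$ with probability at most $2^{-d(n-n_{k-1})}$. Since $n_{k-1}\le n/k$, we get $\mathbb P(X\in A\mid B_k)\to0$ along these $k$. But $\mathbb P(X\in A\mid B_k)\to\omega(A)$, because $\{X\in A\}$ can be approximated by events depending on finitely many of the independent variables. Hence $\omega(A)=0$.
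\end{rem}

\section{Spectral applications}\label{sec:spectral}
The inverse of an invertible multiplier is a multiplier, so the spectrum in the multiplier algebra is the usual operator spectrum.

\begin{proof}[Proof of Corollary \ref{cor:survival}]
Suppose that the spectrum of $T_\mu$ on $\HA(\T^d)$ is natural. Let $t>0$ be different from all the numbers $|\widehat\mu(m)|$, and let $\Pi$ be the Riesz projection for the part of the spectrum in $\{|z|>t\}$. It is the multiplier whose symbol is the indicator of the finite set $\{m\ne0:|\widehat\mu(m)|>t\}$, and $\|T_\mu^j(I-\Pi)\|\le C_{\mu,t}\,t^j$ for all $j$.

For each fixed $m$ we have $\widehat h_{n,i}(m)\to0$ as $n\to\infty$, so $\Pi h_{n,i}\to0$. Since $\|h_{n,i}\|_\at\le2$, estimate \eqref{eq:scale-h} gives
\begin{equation*}
 \Delta(\mu^{*j})\le\limsup_{n\to\infty}\max_i\|T_\mu^jh_{n,i}\|_1\le2C_{\mu,t}\,t^j.
\end{equation*}
As $t$ may be arbitrarily small, $\Delta(\mu^{*j})^{1/j}\to0$, contrary to the hypothesis. On $H^1_0(\T)$ argue in the same way with $\Psi_r$ and \eqref{eq:scale-psi}.
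\end{proof}

For $\Gamma\subset\R$, let $L^1_\Gamma$ be the space of functions in $L^1(\T)$ with spectrum in $\Gamma\cap\Z$.

\begin{cor}[Localization to linear intervals]\label{cor:local}
For every $b>1$ there is $c(b)>0$ such that every $\mu\in M(\T)$ satisfies
\begin{equation}\label{eq:local}
 \limsup_{N\to\infty}\|T_\mu:L^1_{[N,bN]}\to L^1_{[N,bN]}\|\ge c(b)\Delta(\mu).
\end{equation}
Consequently, there are a Rajchman measure $\nu$ and an arbitrarily rapidly increasing sequence $(N_j)$ such that $T_\nu$ has non-natural spectrum on $L^1_\Gamma$ whenever $\Gamma$ contains all the integers in $\bigcup_j[N_j,bN_j]$.
\end{cor}

\begin{proof}
Choose $\psi\in C_c^\infty((1,b))$ with $\sum_{l\in\Z}\psi(b^{-l/2}t)=1$ for $t>0$, and put $\psi_l(t)=te^{-t}\psi(b^{-l/2}t)$. Let $\gamma_l$ be the $L^1(\R)$ norm of the inverse Fourier transform of $\psi_l$. Rescaling and two integrations by parts give
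\begin{equation*}
 \gamma_l\le C_b\,b^{l/2}(1+b^l)e^{-b^{l/2}},
\end{equation*}
so $\gamma=\sum_l\gamma_l$ is finite.

For $y>0$ let $q_{y,l}$ be the trigonometric polynomial with coefficients $\psi_l(ym)$. By Poisson summation, $\|q_{y,l}\|_1\le\gamma_l$. Its spectrum lies in $[N,bN]$ with $N=\lceil b^{l/2}/y\rceil$, and $N\to\infty$ as $y\to0$ for fixed $l$. Since $\widehat\Psi_r(m)=(1-r^2)mr^{m-1}$ for $m\ge1$, we have
\begin{equation*}
 \Psi_{e^{-y}}=\frac{2\sinh y}y\sum_lq_{y,l}.
\end{equation*}
Let $\Lambda$ be the left-hand side of \eqref{eq:local}. We have $\|q_{y,l}*\mu\|_1\le\gamma_l\|\mu\|$, so \eqref{eq:scale-psi} and Fatou's lemma give
\begin{equation*}
 \Delta(\mu)\le2\sum_l\limsup_{y\to0}\|q_{y,l}*\mu\|_1\le2\gamma\Lambda.
\end{equation*}
This is \eqref{eq:local}.

The second assertion now follows by the argument of \citep[Section 4]{OWZ}. It is shown there that Bluhm's Rajchman probability measure $\mu$ \citep{B} has $\sup_{m\ne0}|\widehat\mu(m)|<1$, and that all its convolution powers are carried by sets of lower Minkowski dimension zero. By \eqref{eq:defect}, $\Delta(\mu^{*j})=1$. By \eqref{eq:local} we can choose $N_j\ge1$, as large as we wish, so that $T_\mu^j$ has norm at least $c(b)/2$ on $L^1_{[N_j,bN_j]}$. Let $\nu$ be $\mu$ minus Haar measure. Then $T_\nu$ has spectral radius at least one on $L^1_\Gamma$, whereas $\sup_m|\widehat\nu(m)|<1$.
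\end{proof}

\section{Open problems}
\begin{enumerate}
 \item For $d\ge2$, is $C_\beta(\HA(\T^d))$ equal to $1-\beta/d$? Our lower bound loses a factor two because $h_{n,i}$ is supported on two adjacent cubes.
 \item Which compact sets support a probability measure $\mu$ for which $T_\mu$ is compact on $\HA(\T^d)$? Such a set must have lower Minkowski dimension $d$, by \eqref{eq:scale-h} and \eqref{eq:defect}. By Theorem \ref{thm:hausdorff}, it may be null for any prescribed Hausdorff measure.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AAN}
Aleksandrov, A.B., Anderson, J.M., Nicolau, A.: Inner functions, Bloch spaces and symmetric measures. Proc. Lond. Math. Soc. (3) 79, 318--352 (1999)

\bibitem{B}
Bluhm, C.: Liouville numbers, Rajchman measures, and small Cantor sets. Proc. Am. Math. Soc. 128(9), 2637--2640 (2000)

\bibitem{CR}
Coifman, R.R., Rochberg, R.: Another characterization of BMO. Proc. Am. Math. Soc. 79(2), 249--254 (1980)

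\bibitem{CW}
Coifman, R.R., Weiss, G.: Extensions of Hardy spaces and their use in analysis. Bull. Am. Math. Soc. 83(4), 569--645 (1977)

\bibitem{HR}
Hellman, M.E., Raviv, J.: Probability of error, equivocation, and the Chernoff bound. IEEE Trans. Inf. Theory 16(4), 368--372 (1970)

\bibitem{IM}
Ivashev-Musatov, O.S.: $M$-sets and $h$-measures. Mat. Zametki 3, 441--447 (1968)

\bibitem{JJ}
Jones, P.W., Journ\'e, J.-L.: On weak convergence in $H^1(\R^d)$. Proc. Am. Math. Soc. 120(1), 137--138 (1994)

\bibitem{LP}
{\L}aba, I., Pramanik, M.: Arithmetic progressions in sets of fractional dimension. Geom. Funct. Anal. 19, 429--456 (2009)

\bibitem{OWZ}
Ohrysko, P., Wojciechowski, M., Zawalski, B.: The $H^1(\T^d)$-multiplier norm of Rajchman measures, Zafran-type phenomena, and Walsh--Stieltjes series. Preprint, arXiv:2206.06958

\bibitem{Renyi}
R\'enyi, A.: On the dimension and entropy of probability distributions. Acta Math. Acad. Sci. Hungar. 10, 193--215 (1959)

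\bibitem{wp}
Wiener, N., Pitt, H.R.: On absolutely convergent Fourier--Stieltjes transforms. Duke Math. J. 4(2), 420--436 (1938)

\bibitem{Zaf2}
Zafran, M.: Measures as convolution operators on $H^1$ and $\mathrm{Lip}\,\alpha$. J. Funct. Anal. 29(2), 160--183 (1978)

\end{thebibliography}
\end{document}
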